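\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\title{Sparsifying Kernel Graphs via Density and Nearest-Neighbor Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{kernel graph} of $n$ points is the complete graph in which each edge is weighted by a similarity function of its endpoints. We study how fast one can compute a spectral sparsifier of this graph. Bakshi et al.\ showed that $\Ot(n/\tau^3)$ kernel density queries suffice, where $\tau$ is the smallest weight, and asked for the optimal dependence on $\tau$. We show that the number of queries need not depend on $\tau$ at all: $\Ot(n/\eps^2)$ queries, and near-linear additional time, give an $\eps$-sparsifier. For the Gaussian kernel in $\RR^d$ the running time is $\Ot(dn\eps^{-2}/\tau^{0.173+o(1)})$. For bipartite kernel graphs, sparsification turns out to be equivalent to batched density estimation.

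We also present a second algorithm, which uses only nearest-neighbor queries. For points in the plane it computes, in $\Ot(n/\eps^2)$ time, a single graph that is a sparsifier for every non-increasing kernel and every bandwidth simultaneously. The same time bound holds for sparsifying disk intersection graphs.
\end{abstract}

\section{Introduction}

Given a set $V$ of $n$ points in $\RR^d$ and a symmetric function $w\ge 0$, the \emph{kernel graph} of $V$ connects every two points $u,v$ by an edge of weight $w(u,v)$. Standard examples are the Gaussian kernel $e^{-\|u-v\|_2^2}$, the Laplace kernel $e^{-\|u-v\|_1}$, and the threshold kernel, which in the plane defines the unit-disk graph. An \emph{$\eps$-sparsifier} of a graph is a reweighted subgraph that preserves the Laplacian quadratic form, and thus every cut, up to a factor of $1\pm\eps$ \cite{ST11}. One with $O(\eps^{-2}n\log n)$ edges can be computed in time near-linear in the number of edges \cite{SS11}. A kernel graph, however, has $\Theta(n^2)$ edges, and the challenge is to sparsify it without looking at most of them.

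\paragraph{Slowly varying kernels.}
Alman et al.\ \cite{ACSS20} began the systematic study of this problem. They consider kernels that are $\ell$-multiplicatively Lipschitz, that is, scaling a distance by a constant changes the weight by a factor of at most $2^{O(\ell)}$. Up to logarithmic factors in the aspect ratio, their algorithms take $n\,2^{O(\sqrt{\ell\log n})}$ time in high dimension, and $n^{1+o(1)}\ell^{O(d)}$ time in low dimension. Quanrud \cite{Qua21} gave near-linear time algorithms for smooth kernels. The Gaussian and Laplace kernels fit this framework only with $\ell=\Theta(\log(1/\tau))$, where $\tau$ is the smallest weight, and the threshold kernel does not fit it at all. For the threshold kernel, Alman et al.\ proved hardness in dimension $2^{O(\log^* n)}$, which leaves out fixed dimension. In the plane, one can get $\Ot(n^{4/3})$ time by sampling from a biclique partition \cite{KS97}.

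\paragraph{Kernel density estimation.}
A \emph{kernel density estimation} (KDE) structure for a set $X$ approximates $w(u,X)=\sum_{v\in X}w(u,v)$ for a query point $u$. For the Gaussian kernel a query costs about $d/\tau^{0.173}$ \cite{CKNS20}. Bakshi et al.\ \cite{BIKSZ23} computed a sparsifier using $\Ot(n/\tau^3)$ KDE queries, for constant $\eps$. They also derived a lower bound of $n\,2^{\log^{0.32}(1/\tau)}$ on the running time, assuming the strong exponential time hypothesis (SETH). They posed the optimal dependence on $\tau$ as an open question, even for the Gaussian and Laplace kernels. Note that sampling $\Ot(n/\tau)$ edges uniformly already gives a sparsifier. Macgregor and Sun \cite{MS23} used KDE to compute a weaker object, which preserves only the cluster structure of a well-clustered input.

\paragraph{Motivation.}
Spectral clustering and graph-based semi-supervised learning run on kernel graphs, and a sparsifier can replace the graph in both. It also approximates minimum cuts, maximum flow values and effective resistances. The right bandwidth is rarely known in advance, so it is useful to have one sparse graph that is valid for all bandwidths.

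\subsection{Problem statement and our results}

The input is the set $V$, and the output is an $\eps$-sparsifier with $\Ot(n/\eps^2)$ edges. We reduce this problem, with polylogarithmic overhead, to each of two basic search problems. The resulting bounds are listed in Figure~\ref{fig:results}.

\paragraph{A sparsifier from density queries.}
For any kernel, $\Ot(n/\eps^2)$ KDE queries suffice, on sets of total size $\Ot(n)$; see Theorem~\ref{theo:kde}. There is no dependence on $\tau$, not even a logarithmic one. This answers the question of \cite{BIKSZ23} in the query model of that paper. The main step is to sample edges by effective resistance using KDE queries alone, see Section~\ref{sec:sampling}.

\paragraph{The running time as a function of $\tau$.}
For the Gaussian kernel, the exponent of $1/\tau$ in the running time drops to $0.173+o(1)$. Under SETH it cannot be made arbitrarily small (Lemma~\ref{lemma:seth}). We do not determine its optimal value, but we tie it to KDE. For bipartite kernel graphs it \emph{equals} the optimal exponent of batched KDE (Corollary~\ref{cor:equiv}). For complete kernel graphs it is at most that exponent, and at least the exponent of estimating the degrees of the input points.

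\paragraph{One sparsifier for all kernels.}
Using $\Ot(n/\eps^2)$ nearest-neighbor queries, we compute a sparse set of pairs with multipliers $x_e$. For \emph{every} non-increasing function $f\ge0$, the weights $x_{uv}f(\|u-v\|)$ form a sparsifier for the kernel $f(\|u-v\|)$; see Theorem~\ref{theo:nn}. In the plane this takes near-linear time, regardless of the spread of the points. To our knowledge, such a bound was not known even for the threshold kernel alone.

\begin{figure}[t]
\centering
\begin{tabular}{l|c|c|c}
\hline
Problem & Previous & New & Ref\\
\hline
Any kernel, number of KDE queries & $n/\tau^3$ & $n$ & Thm.~\ref{theo:kde}\\
Gaussian kernel in $\RR^d$ & $dn/\tau$ & $dn/\tau^{0.173+o(1)}$ & Cor.~\ref{cor:gauss}\\
Laplace kernel in $\RR^d$ & $dn/\tau$ & $dn/\tau^{1/2}$ & Cor.~\ref{cor:gauss}\\
Gaussian kernel in $\RR^2$ & $n^{1+o(1)}\log^{O(1)}(1/\tau)$ & $n$ & Cor.~\ref{cor:geom}\\
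Unit-disk graphs & $n^{4/3}$ & $n$ & Cor.~\ref{cor:geom}\\
All non-increasing kernels in $\RR^2$ & -- & $n$ & Cor.~\ref{cor:geom}\\
\hline
\end{tabular}
\caption{Bounds for constant $\eps$, omitting polylogarithmic factors in $n$. All rows but the first are running times. For the second and third rows, the bound $n2^{O(\sqrt{\log(1/\tau)\log n})}$ of \cite{ACSS20} also applies.}
\label{fig:results}
\end{figure}

\section{Preliminaries}

\subsection{Definitions}

Throughout, $V$ is a set of $n\geq 2$ objects and $h=\lceil\log_2 n\rceil$. The notation $\Ot$ hides only powers of $\log n$. Running times are expected, and arithmetic on reals has unit cost. \emph{With high probability} means with probability at least $1-n^{-c}$, for any desired constant $c$. We assume $\eps\in[1/n,1)$, since for smaller $\eps$ one can afford to inspect all pairs.

For a pair $e=uv$, let $b_e=\mathbf{1}_u-\mathbf{1}_v$ and $L_e=b_eb_e^{\mathsf T}$. For a set $Q$ of pairs, let $L(Q)=\sum_{e\in Q}L_e$. The \emph{Laplacian} of a graph $G$ with weights $w_e$ is $L_G=\sum_e w_eL_e$. We write $A\preceq B$ if $B-A$ is positive semidefinite, and $A\in(1\pm\eps)B$ if $(1-\eps)B\preceq A\preceq(1+\eps)B$.

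\begin{defn}
A reweighted subgraph $H$ of $G$ is an \emph{$\eps$-sparsifier} of $G$ if $L_H\in(1\pm\eps)L_G$.
\end{defn}

\begin{defn}
For the Laplacian $M$ of a connected graph, the \emph{effective resistance} of a pair $e$ is $R_M(e)=b_e^{\mathsf T}M^{+}b_e$.
\end{defn}

\begin{observation}\label{obs:basic}
The following are standard. Here $M$ and $M'$ are Laplacians of connected graphs.
\begin{enumerate}[label=(\Roman*),itemsep=0pt]
\item $L_e\preceq R_M(e)M$.
\item If $aM\preceq M'$ for some $a>0$, then $R_{M'}(e)\le R_M(e)/a$.
\item If $L_G\preceq M$, then $\sum_e w_eR_M(e)=\mathrm{tr}(L_GM^+)\le n$.
\item If $P$ is a path joining the endpoints of $e$, then $L_e\preceq |P|\,L(P)$.
\end{enumerate}
\end{observation}

\begin{defn}
Given an ordered subset of $V$, build a balanced binary tree over it, of height at most $h$. The set stored below a node is a \emph{canonical set}. Each element is in at most $h+1$ canonical sets, and each interval of the order is a disjoint union of $O(h)$ of them.
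\end{defn}

\subsection{Embedding effective resistances}

\begin{lemma}[\cite{SS11,KS16}]\label{lemma:embed}
Given a connected graph $J$ on $V$ with $m$ edges and arbitrary positive weights, one can compute in $\Ot(m)$ time points $z_v\in\RR^{O(\log n)}$, for $v\in V$, such that with high probability $R_{L_J}(uv)\le\|z_u-z_v\|^2\le 2R_{L_J}(uv)$ for all $u,v$.
\end{lemma}

This is the embedding of Spielman and Srivastava. Applying their random projection to the approximate Cholesky factorization of Kyng and Sachdeva avoids any dependence on the range of the weights.

\section{From density estimation to edge sampling}\label{sec:sampling}

Let $G=(V,w)$ be a connected graph with non-negative weights. In this section we sample edges $uv$ with probability roughly proportional to $w(u,v)\|z_u-z_v\|^2$, for given points $z_v$.

\subsection{The data-structure}

\paragraph{The given estimator.}
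Let $\eta=1/(4h)$. A \emph{density estimator of cost $T\geq 1$} receives disjoint sets $A,X\subseteq V$. In $O((|A|+|X|)T)$ time it returns, with high probability, a $(1\pm\eta)$-approximation of $w(u,X)$ for every $u\in A$. We also assume that a single weight can be evaluated in $O(T)$ time. A KDE structure with preprocessing time $O(|X|T)$ and query time $O(T)$ is such an estimator.

We analyze the run in which every incorrect answer is replaced by the exact value. With high probability, this is the actual run. Within the allowed error, the answers may depend arbitrarily on the past.

\paragraph{Batching.}
Fix an order of $V$, and consider $s$ pairs $(u,X)$, where $X$ is canonical and $u\notin X$. Grouping them by $X$, we can estimate all the values $w(u,X)$ in $\Ot((n+s)T)$ time, since the canonical sets have total size $O(nh)$.

\paragraph{Sampling a neighbor.}
A \emph{request} is a triple $(u,X,W)$, with $X$ canonical, $u\notin X$, and $W\ge w(u,X)>0$. To serve it, we walk down the tree from $X$, as in \cite{BIKSZ23}. At each step we choose a child with probability proportional to its estimated weight from $u$. Let $v$ be the leaf reached, and let $\pi$ be the product of the probabilities of the steps taken. We return $v$ with probability $w(u,v)/(2W\pi)$, and otherwise return nothing. Many requests are served together, with one batch of estimates per step.

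\paragraph{Sampling an edge.}
Let distinct points $z_v\in\RR^k$ be given, where $k=O(\log n)$. For each coordinate $i$, sort $V$ by $z_v(i)$ and build the tree of canonical sets. For each internal node, pick a number $y$ that weakly separates the $i$th coordinates of its two children. For each vertex $u$ in one of the two children, let $X$ be the other child, and create an \emph{item} $(u,X)$ with
\[
 a=(z_u(i)-y)^2,\qquad W=2\cdot\bigl(\text{the estimate of } w(u,X)\bigr).
\]
There are $\Ot(n)$ items, and $w(u,X)\le W\le 3w(u,X)$ for each of them. Let $Z=\sum aW$, summed over all items. To draw a sample, pick an item with probability $aW/Z$ and serve the request $(u,X,W)$. If it returns $v$, the sample is the edge $uv$. Otherwise the sample is empty.

\subsection{Analysis}

\begin{lemma}\label{lemma:request}
Serving $s$ requests takes $\Ot((n+s)T)$ time. A request $(u,X,W)$ returns each $v\in X$ with probability exactly $w(u,v)/(2W)$, and the outcomes of the requests are independent.
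\end{lemma}
\begin{proof}
There are at most $h$ batches, which gives the running time. The probability of each step is at least $(1-\eta)/(1+\eta)\ge1-2\eta$ times its value under exact answers. Thus
\[
\pi\ge(1-2\eta)^h\,\frac{w(u,v)}{w(u,X)}\ge \frac{w(u,v)}{2W},
\]
and the acceptance probability is at most $1$. A leaf with $w(u,v)=0$ is never reached.

Fix any subset $I$ of the requests, and for each $i\in I$ a target $v_i\in X_i$ with $w(u_i,v_i)>0$. Let $\Phi_j$ be zero if, after $j$ steps, some request of $I$ has left the path to its target. Otherwise, let $\Phi_j$ be the reciprocal of the product of the probabilities of all steps taken so far by the requests of $I$. Given the past and the next batch of estimates, the next steps are independent, and a step toward a target has positive probability. Hence $\Ex[\Phi_{j+1}]=\Ex[\Phi_j]$, and so $\Ex[\Phi_h]=\Phi_0=1$. The probability that all the requests of $I$ return their targets is
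\[
\Ex[\Phi_h]\prod_{i\in I}\frac{w(u_i,v_i)}{2W_i}=\prod_{i\in I}\frac{w(u_i,v_i)}{2W_i}.
\]
By inclusion--exclusion, these probabilities determine the joint distribution of the outcomes.
\end{proof}

An item $(u,X)$ \emph{covers} the pairs $uv$ with $v\in X$. The \emph{score} $\sigma_e$ of a pair $e$ is the sum of the values $a$ of the items covering it.

\begin{lemma}\label{lemma:score}
For every pair, $\|z_u-z_v\|^2/2\le\sigma_{uv}\le\|z_u-z_v\|^2$.
\end{lemma}
\begin{proof}
In coordinate $i$, exactly two items cover $uv$, and both are created at the lowest common ancestor of $u$ and $v$. Their values are $\alpha^2$ and $\beta^2$, where $\alpha=|z_u(i)-y|$ and $\beta=|z_v(i)-y|$. Since $y$ lies between the two coordinates, $\alpha+\beta=|z_u(i)-z_v(i)|$. Now sum $(\alpha+\beta)^2/2\le\alpha^2+\beta^2\le(\alpha+\beta)^2$ over $i$.
\end{proof}

\subsection{Summary}

\begin{lemma}\label{lemma:sampler}
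In $\Ot((n+N)T)$ time one can compute a number $Z\le3\sum_e w_e\sigma_e$ and, conditioned on it, $N$ independent samples. Each sample is the edge $e$ with probability $p_e=w_e\sigma_e/(2Z)$, and is empty with the remaining probability. The value $p_e$ is reported with the edge.
\end{lemma}
\begin{proof}
We have $Z\le3\sum a\,w(u,X)=3\sum_e w_e\sigma_e$. By Lemma~\ref{lemma:request}, an item covering $e$ produces $e$ with probability $\frac{aW}{Z}\cdot\frac{w_e}{2W}$. Summing over these items gives $p_e$. A score can be computed in $O(kh)$ time. The requests are served separately for each of the $k$ orders.
\end{proof}

\section{A sparsifier from density queries}

Let $G$ be as in Section~\ref{sec:sampling}, and let $L=L_G$. The sampler needs effective resistances, which we get from a coarser sparsifier. We therefore approach $L$ through a chain of matrices, each within a factor of two of the next. Such chains were used by Li et al.\ \cite{LMP13} and Kapralov et al.\ \cite{KLMMS14}. Our chain starts at a spanning tree, which makes its length independent of the weights.

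\subsection{The algorithm}

\paragraph{A refinement step.}
The procedure $\textsc{Refine}(J,\eps)$ receives an explicit connected graph $J$. It computes the points $z_v$ of Lemma~\ref{lemma:embed} for $J$. It then draws $N=\Theta(\eps^{-2}n\log n)$ samples using Lemma~\ref{lemma:sampler}. It returns the graph $H$ in which each sampled copy of an edge $e$ has weight $w_e/(Np_e)$.

\paragraph{The chain.}
\begin{enumerate}[label=(\Roman*),itemsep=0pt]
\item Compute a spanning tree $S$ of $G$, with its original weights, such that $L\preceq\Lambda L_S$. Here $\Lambda=n^{O(\log n)}$ is a power of two, see Lemma~\ref{lemma:tree}. Let $J\leftarrow\Lambda S$.
\item For $\beta=\Lambda,\Lambda/2,\ldots,1$, let $J\leftarrow\textsc{Refine}(J,1/2)+\beta S$.
\item Return $\textsc{Refine}(J,\eps)$.
\end{enumerate}

\subsection{Analysis}

\begin{lemma}\label{lemma:tree}
Step (I) can be done in $\Ot(nT)$ time, with high probability.
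\end{lemma}
\begin{proof}
We run an approximate version of Bor\r{u}vka's algorithm, and maintain a forest of rooted components. In a round, order $V$ so that every component is an interval. For each component $C$, split $V\setminus C$ into $O(h)$ canonical sets $X$, and estimate $w(u,X)$ for all these sets and all $u\in C$. Among the at most $n^2$ pairs $(u,X)$ of $C$, take the one with the largest estimate. Walk down from $X$, always to the child with the larger estimate. Each step keeps at least a quarter of the weight. So we reach an edge $f_C$ leaving $C$, whose weight is at least $1/\alpha$ times that of any edge leaving $C$, for $\alpha=8n^4$. All this takes $\Ot(nT)$ time.

Next, every component flips a coin. If $C$ gets tails and $f_C$ leads to a component that got heads, we add $f_C$ to the forest, and $C$ adopts the root of that component. While there are at least two components, each one is absorbed with probability $1/4$. So after $q=O(\log n)$ rounds the forest is a spanning tree $S$, with high probability.

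We claim the following by induction on $i$. If the endpoints of $e$ are in different components before round $i$, then after round $i$ each of them is joined to its root by forest edges of weight at least $w_e/\alpha^i$. Let $x$ be an endpoint of $e$, and let $C$ be its component before the round. The path from $x$ to the root of $C$ has weights at least $w_e/\alpha^{i-1}$, by induction (for $i=1$ it is empty). If $C$ keeps its root, we are done. Otherwise the edge $f_C$ was added, and its weight is at least $w_e/\alpha$. By induction applied to $f_C$, both its endpoints were joined to their roots by edges of weight at least $w_e/\alpha^i$. Concatenating these paths proves the claim.

Apply the claim to the round that unites the endpoints of $e$. It shows that all the edges on the path of $S$ between them have weight at least $w_e/\alpha^q$. By Observation~\ref{obs:basic}(IV), $w_eL_e\preceq n\alpha^qL_S$. Summing over $e$ gives $L\preceq n^3\alpha^qL_S$.
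\end{proof}

\begin{lemma}\label{lemma:refine}
Let $M=L+B$, where $B$ is a Laplacian, and assume that $M/2\preceq L_J\preceq3M$. Then the graph $H=\textsc{Refine}(J,\eps)$ satisfies $L_H+B\in(1\pm\eps)M$, with high probability.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:basic}(II), $R_M/3\le R_{L_J}\le2R_M$. Lemmas~\ref{lemma:embed} and~\ref{lemma:score} then give $R_M(e)/6\le\sigma_e\le4R_M(e)$. By Observation~\ref{obs:basic}(III) we have $Z\le12n$, and so
\[
p_e\ge\frac{w_eR_M(e)}{144n}.
\]
By Observation~\ref{obs:basic}(I), a sample contributes to $L_H$ either nothing or the matrix
\[
\frac{w_e}{Np_e}L_e\preceq\frac{144n}{N}M .
\]
Its expected contribution is $L/N$. Add to these $N$ independent matrices $N$ copies of the fixed matrix $B/N\preceq M/N$. The sum is $L_H+B$, and its expectation is $M$. The claim follows from Theorem~\ref{theo:chernoff}(ii).
\end{proof}

\subsection{The result}

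\begin{theorem}\label{theo:kde}
Let $G$ be a connected graph on $n$ vertices with non-negative weights, given by a density estimator of cost $T$. One can compute, in $\Ot(nT/\eps^2)$ time, a graph with $O(\eps^{-2}n\log n)$ edges that is an $\eps$-sparsifier of $G$ with high probability. The algorithm asks for $\Ot(n/\eps^2)$ estimates, on sets of total size $\Ot(n)$. None of these bounds depends on the weights.
\end{theorem}
\begin{proof}
Let $M_\beta=L+\beta L_S$. We check the hypothesis of Lemma~\ref{lemma:refine} for each call, with $B=\beta L_S$ in step (II) and $B=0$ in step (III). Initially, $M_\Lambda/2\preceq\Lambda L_S\preceq M_\Lambda$. After iteration $\beta$ we have $L_J\in(1\pm1/2)M_\beta$. The matrix $M$ of the next call is $M_{\beta/2}$, or it is $L$ if $\beta=1$. In both cases $M\preceq M_\beta\preceq2M$, as $L_S\preceq L$. Thus $M/2\preceq L_J\preceq3M$, as required. The last call returns an $\eps$-sparsifier.

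There are $O(\log\Lambda)=O(\log^2n)$ calls, and $J$ always has $O(n\log n)$ edges. All estimates are for canonical sets of polylogarithmically many orders. The bounds now follow from Lemmas~\ref{lemma:embed}, \ref{lemma:sampler} and~\ref{lemma:tree}.
\end{proof}

We use two known KDE structures, in the form stated in \cite{BIKSZ23,SSX25}. For the Gaussian kernel and any $\mu\in(0,1)$, Charikar et al.\ \cite{CKNS20} estimate $w(u,X)$ up to an error of $\eta\,(w(u,X)+\mu|X|)/2$, with cost $T=\Ot(d/\mu^{0.173+o(1)})$. For the Laplace kernel with all weights at least $\tau$, Backurs et al.\ \cite{BIW19} give relative error $\eta$ with cost $T=\Ot(d/\sqrt\tau)$.

\begin{corollary}\label{cor:gauss}
Let $V$ be a set of $n$ points in $\RR^d$. The following hold with high probability.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If all weights are at least $\tau$, then an $\eps$-sparsifier can be computed in $\Ot(dn\eps^{-2}/\tau^{0.173+o(1)})$ time for the Gaussian kernel, and in $\Ot(dn\eps^{-2}/\sqrt\tau)$ time for the Laplace kernel.
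\item For the Gaussian kernel, with no assumption on the weights, one can compute in $dn^{1.173+o(1)}/\eps^2$ time a graph $H$ with $O(\eps^{-2}n\log n)$ edges, such that $(1-\eps)L\preceq L_H\preceq(1+\eps)(L+I)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), set $\mu=\tau$. For (ii), set $\mu=1/n$ and sparsify the graph with weights $w+\mu$. Adding $\mu|X|$ to each answer gives a density estimator for this graph, and its Laplacian lies between $L$ and $L+I$.
\end{proof}

\subsection{Reductions in the other direction}

The quadratic form of a Laplacian at $\mathbf 1_u$ is the degree of $u$. So a sparsifier approximates $w(u,V\setminus\{u\})$ for all $u\in V$, and it is at least as hard to compute as these $n$ densities. For bipartite graphs this gives an equivalence.

\begin{corollary}\label{cor:equiv}
Fix a kernel, a dimension and a bound $\tau>0$, and let $T$ be at least the time to evaluate the kernel. Consider disjoint sets $P,Q$ of $n$ points in total, with all kernel values at least $\tau$. If one of the following problems can be solved in $nT(\eps^{-1}\log n)^{O(1)}$ time for all $n$ and $\eps$, with probability $2/3$, then so can the other.
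\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item Compute a $(1\pm\eps)$-approximation of $w(p,Q)$ for every $p\in P$.
\item Compute an $\eps$-sparsifier of the bipartite kernel graph between $P$ and $Q$.
\end{enumerate}
\end{corollary}
\begin{proof}
The values in (A) are degrees in the graph of (B). Conversely, a density estimator for this graph needs two calls to (A), one for each side, repeated $O(\log n)$ times so that we can take medians. Now apply Theorem~\ref{theo:kde}.
\end{proof}

Finally, the running time must be polynomial in $1/\tau$. The argument follows the usual reduction from closest pair to KDE, see \cite{BCIS18}. It uses a theorem of Rubinstein \cite{Rub18}: under SETH there are constants $C,\xi>0$ such that, for $P,Q\subseteq\{0,1\}^{C\log m}$ of size $m$, the minimum Hamming distance between $P$ and $Q$ cannot be $(1+\xi)$-approximated in $O(m^{3/2})$ time. Here logarithms are in base two, and SETH is assumed for randomized algorithms.

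\begin{lemma}\label{lemma:seth}
Under SETH, there is a constant $\rho>0$ such that no algorithm computes a $\frac12$-sparsifier for the Gaussian kernel, or for the Laplace kernel, in dimension $O(\log n)$ in $O(n^{1.1}/\tau^{\rho})$ time.
\end{lemma}
\begin{proof}
Let $\Delta$ be the minimum distance. Pick a constant $\gamma>0$ such that a Hamming ball of radius $\gamma\log m$ has at most $m^{1/4}$ points. If $\Delta\le\gamma\log m$, then enumerating these balls finds $\Delta$ in $\Ot(m^{5/4})$ time.

Otherwise, let $\kappa=10/(\xi\gamma)$. Scale the points so that two points at Hamming distance $j$ have weight $2^{-\kappa j}$. Then $\tau\ge m^{-\kappa C}$. In a $\frac12$-sparsifier, the cut $(P,Q)$ has weight between $2^{-\kappa\Delta}/2$ and $2m^22^{-\kappa\Delta}$. This confines $\Delta$ to an interval of length $(2\log m+2)/\kappa\le\xi\Delta$. For $\rho=1/(5\kappa C)$ the total time is $O(m^{1.3})$, a contradiction.
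\end{proof}

\section{One sparsifier for all non-increasing kernels}

In this section every pair $e$ of $V$ has a \emph{length} $\delta(e)\in\RR$, which need not be a metric. Let $E_r=\{e\mid\delta(e)\le r\}$ and $L_r=L(E_r)$. The goal is to sparsify all the unweighted graphs $E_r$ at once. That such a sparsifier exists follows from online row sampling \cite{CMP16}, which reads all the pairs.

We assume a \emph{nearest-neighbor structure of cost $T\geq 1$}. It is built for any $X\subseteq V$ in $O(|X|T)$ time. Given $v\in V\setminus X$, it returns in $O(T)$ time a vertex $u\in X$ minimizing $\delta(vu)$, together with this length.

\subsection{Spanners from nearest-neighbor queries}

\begin{lemma}\label{lemma:query}
Suppose that each $u\in X$ has a label $c(u)$ and a time $t(u)\in\RR\cup\{-\infty\}$. After $\Ot(|X|T)$ preprocessing time, the following query takes $\Ot((|Y|+|C|)T)$ time. Given a vertex $v$, a set of vertices $Y\ni v$, and a set of labels $C$, find a vertex $u\in X\setminus Y$ with $c(u)\notin C$ that minimizes the \emph{key} $\max(\delta(vu),t(u))$, or report that there is none.
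\end{lemma}
\begin{proof}
Sort $X$ by label. The allowed vertices form at most $|Y|+|C|+1$ intervals, so it suffices to answer the query in $\Ot(T)$ time for one canonical set. Sort this set by time as $u_1,u_2,\ldots$, and build nearest-neighbor structures for the canonical sets of this second order. Then $D_j=\min_{i\le j}\delta(vu_i)$ can be computed in $O(hT)$ time. The smallest key is $\min_j\max(D_j,t(u_j))$, and it is attained by the nearest neighbor in the best prefix. As $D_j$ is non-increasing and $t(u_j)$ is non-decreasing, a binary search finds this prefix.
\end{proof}

The next lemma adapts the spanner of Baswana and Sen \cite{BS07}. The times replace the edge deletions of their algorithm, which we cannot afford.

\begin{lemma}\label{lemma:spanner}
Let $X\subseteq V$, and let $F$ be a set of pairs of $X$. In $\Ot((|X|+|F|)T)$ expected time one can compute a set $S$ of pairs of $X$, disjoint from $F$ and of expected size $O(|X|h)$, with the following property. For every pair $e\notin F$ of $X$, the endpoints of $e$ are joined in $S$ by a path of at most $2h$ edges, each of length at most $\delta(e)$.
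\end{lemma}
\begin{proof}
There are phases $i=0,\ldots,h-1$. Phase $i$ starts with a set $A_i$ of centers and a set $X_i$ of live vertices. Each $v\in X_i$ has a label $c_i(v)\in A_i$ and a time $t_i(v)$. Initially $A_0=X_0=X$, $c_0(v)=v$ and $t_0(v)=-\infty$. The set $A_{i+1}$ keeps each element of $A_i$ independently with probability $1/2$, except that $A_h=\emptyset$.

In phase $i$, build the structure of Lemma~\ref{lemma:query} for $X_i$. Each $v\in X_i$ queries it repeatedly. The set $Y$ consists of $v$ and its neighbors in $F$, and $C$ consists of the labels returned to $v$ so far in this phase. For each answer $u$, we add $vu$ to $S$. If $c_i(u)\in A_{i+1}$, then $v$ stops and joins $X_{i+1}$, with
\[
c_{i+1}(v)=c_i(u),\qquad t_{i+1}(v)=\max(\delta(vu),t_i(u)).
\]
If a query has no answer, then $v$ stops and does not join $X_{i+1}$. By induction, each $v\in X_i$ is joined to $c_i(v)$ by at most $i$ edges of $S$, all of length at most $t_i(v)$.

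Consider a pair $uv\notin F$ of length $r$. Call $i$ \emph{good} if $u,v\in X_i$ and $t_i(u),t_i(v)\le r$. Then $0$ is good, and $h$ is not, as $X_h=\emptyset$. Pick a good $i$ such that $i+1$ is not good. By symmetry, assume that $v\notin X_{i+1}$ or $t_{i+1}(v)>r$. Then the last query of $v$ in phase $i$ returned nothing, or a key larger than $r$. But $u$ has key at most $r$, and it is allowed until its label is returned. So an earlier query returned a vertex $u'$ with $c_i(u')=c_i(u)$ and key at most $r$. The walk from $v$ to $u'$, then to $c_i(u)$, and then to $u$ has at most $2i+1\le 2h$ edges, all of length at most $r$.

Let $q$ be the number of queries of $v$ in phase $i$. The order in which $v$ meets the labels does not depend on $A_{i+1}$. So for $i<h-1$, the variable $q$ is dominated by a geometric variable with mean $2$. For $i=h-1$ we have $q\le|A_{h-1}|+1$, where $|A_{h-1}|$ is binomial with mean at most $2$. In both cases $\Ex[q^2]=O(1)$. These queries add at most $q$ pairs to $S$, and take $\Ot(q(\deg_F(v)+q)T)$ time. Summing over $v$ and $i$ gives both bounds.
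\end{proof}

\subsection{The algorithm}

We split $V$ recursively at random, and compute spanners inside every part. A random binary tree of this kind, with a search structure at each node, was used by Har-Peled and Rahul \cite{HR24} to sample neighbors in disk graphs. Certifying low resistance by several disjoint spanners is due to Koutis \cite{Kou14}; see also \cite{KP12}. Sampling vertices rather than edges was used for sparsification by Chen et al.\ \cite{CKL22}.

Let $K=\Theta(h^3)$ be the integer of Lemma~\ref{lemma:color} below, and let $s=2hK$. One \emph{round} works as follows.
\begin{enumerate}[label=(\Roman*),itemsep=0pt]
\item Give each vertex $h$ independent random bits. For $j=0,\ldots,h$, a \emph{bucket} at level $j$ is a maximal set of vertices that agree on their first $j$ bits. Initially, no pair is \emph{frozen}.
\item For $j=0,\ldots,h-1$, apply Lemma~\ref{lemma:spanner} $s$ times to each bucket $X$ at level $j$. In each application, $F$ is the set of pairs of $X$ frozen so far, and the pairs of the output $S$ are then frozen.
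\item At level $h$, freeze all the remaining pairs that lie inside a bucket.
\item A pair frozen at level $j$ gets weight $2^j$. All other pairs get weight $0$.
\end{enumerate}
The algorithm performs $D=\Theta(h^2K/\eps^2)$ independent rounds. The \emph{multiplier} $x_e$ is the average weight of $e$ over these rounds.

\subsection{Analysis}

Fix a round, and let $F_j$ be the set of pairs frozen at level $j$. A pair is \emph{active} at level $j$ if it lies inside a bucket of that level and was not frozen at an earlier level. Let
\[
Y_r=\sum_{j=0}^h2^jL(F_j\cap E_r).
\]
We show that $Y_r$ has expectation $L_r$, and is unlikely to be much larger.

\begin{lemma}\label{lemma:unbiased}
For every $r$, we have $\Ex[Y_r]=L_r$.
\end{lemma}
\begin{proof}
Fix a pair $e$. Let $\omega_j$ be $2^j$ if $e$ is active at level $j$, be $2^i$ if $e$ was frozen at a level $i<j$, and be $0$ otherwise. Then $\omega_0=1$, and $\omega_h$ is the weight of $e$. The $(j+1)$th bits are independent of everything done at levels $0,\ldots,j$. So a pair that is active and not frozen at level $j$ is active at level $j+1$ with probability $1/2$. Hence $\Ex[\omega_{j+1}]=\Ex[\omega_j]$.
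\end{proof}

\begin{lemma}\label{lemma:color}
For every constant $c$ there is an integer $K=O(h^3)$ with the following property. Let $N\le2n$, let $M$ be a Laplacian, and let $Q$ be a set of pairs with $L(Q)\preceq M$ and $NL_e\preceq2M$ for all $e\in Q$. Color the vertices independently and uniformly with $N$ colors, and let $Q'$ be the set of monochromatic pairs of $Q$. Then $N\,L(Q')\preceq KM$ with probability at least $1-n^{-c}$.
\end{lemma}
\begin{proof}
Number the vertices by distinct $h$-bit strings, and group the pairs of $Q$ by the first position in which their numbers differ. This splits $Q$ into $h$ bipartite graphs. It suffices to prove a bound of $O(h^2)M$ for each of them, so assume that $Q$ is bipartite, with a left and a right side.

For a right vertex $v$ and a color $g$, let $Q_{v,g}$ be the set of pairs of $Q$ joining $v$ to a left vertex of color $g$. The matrix $N\,L(Q_{v,g})$ is a sum of independent terms, one for each left neighbor of $v$. Each term is at most $2M$, and the expectation of the sum is at most $L(Q)\preceq M$. By Theorem~\ref{theo:chernoff}(i) and the union bound, with high probability $N\,L(Q_{v,g})\preceq aM$ for all $v$ and $g$, where $a=O(h)$.

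Fix left colors for which this holds, and let $g(v)$ be the random color of the right vertex $v$. Then
\[
N\,L(Q')=\sum_vN\,L(Q_{v,g(v)}).
\]
The terms are independent, each is at most $aM$, and the expectation of the sum is $\sum_{v,g}L(Q_{v,g})=L(Q)\preceq M$. By Theorem~\ref{theo:chernoff}(i), the sum is at most $O(ah)M$ with high probability.
\end{proof}

\begin{lemma}\label{lemma:bounded}
With high probability, $Y_r\preceq(h+1)K\,L_r$ for all $r$.
\end{lemma}
\begin{proof}
Let $Q(r,j)=\{e\in E_r\mid 2^jL_e\preceq2L_r\}$. This set does not depend on any random choice. Let $Q'(r,j)$ be the set of its pairs that lie inside a bucket of level $j$. There are at most $n^2$ distinct sets $E_r$. By Lemma~\ref{lemma:color} with $N=2^j$, with high probability
\begin{equation}\label{eq:good}
2^jL(Q'(r,j))\preceq KL_r\qquad\text{for all } r \text{ and all } j\le h.
\end{equation}
Assume that this holds, and fix $r$. We claim that every pair of $E_r$ that is active at level $j$ belongs to $Q'(r,j)$. As the pairs of $F_j$ are active at level $j$, the claim and \eqref{eq:good} give
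\begin{equation}\label{eq:frozen}
2^jL(F_j\cap E_r)\preceq KL_r ,
\end{equation}
and summing over $j$ proves the lemma.

The claim holds for $j=0$, as $L_e\preceq L_r$ for $e\in E_r$. Assume that it holds for $j$, and let $e\in E_r$ be active at level $j+1$. Then $e$ was inside a bucket at level $j$, and was not frozen at that level or earlier. So each of the $s$ spanners of this bucket contains a path between the endpoints of $e$, with at most $2h$ edges, all in $E_r$. The spanners are disjoint subsets of $F_j$. Averaging Observation~\ref{obs:basic}(IV) over these paths, and using \eqref{eq:frozen}, we get
\[
L_e\preceq\frac{2h}{s}L(F_j\cap E_r)\preceq\frac{2hK}{s\,2^j}L_r=2^{-j}L_r .
\]
Thus $e\in Q(r,j+1)$. Being active, $e$ is in $Q'(r,j+1)$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{theo:nn}
Given a nearest-neighbor structure of cost $T$, one can compute in $\Ot(nT/\eps^2)$ time multipliers $x_e\ge0$, of which $\Ot(n/\eps^2)$ are nonzero in expectation. With high probability, simultaneously for all non-increasing functions $f:\RR\to[0,\infty)$,
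\[
\sum_e x_e\,f(\delta(e))\,L_e\;\in\;(1\pm\eps)\sum_e f(\delta(e))\,L_e .
\]
\end{theorem}
\begin{proof}
Consider one round. Step (II) freezes $O(h\cdot s\cdot nh)=\Ot(n)$ pairs in expectation. Step (III) inspects at most $n^2/2^h\le n$ pairs in expectation. By Lemma~\ref{lemma:spanner}, the round takes $\Ot(nT)$ time. There are $D=\Ot(\eps^{-2})$ rounds, which gives the bounds on the time and size.

Let $Y'_r=Y_r$ if the event of Lemma~\ref{lemma:bounded} holds in the round, and let $Y'_r=0$ otherwise. We always have $Y_r\preceq2^hL_r\preceq2nL_r$, and the event fails with probability at most $n^{-c}\le\eps/(6n)$. So Lemma~\ref{lemma:unbiased} gives
\[
(1-\eps/3)L_r\preceq\Ex[Y_r']\preceq L_r .
\]
In particular, $Y_r'\preceq2(h+1)K\,\Ex[Y_r']$. By Theorem~\ref{theo:chernoff}(ii), the average of $Y'_r$ over the $D$ rounds is in $(1\pm\eps/3)\Ex[Y'_r]$, and thus in $(1\pm\eps)L_r$, with high probability. Also, with high probability, $Y'_r=Y_r$ in all rounds. A union bound over the at most $n^2$ distinct sets $E_r$ yields
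\begin{equation}\label{eq:all}
\sum_{e\in E_r}x_eL_e\in(1\pm\eps)L_r\qquad\text{for all } r .
\end{equation}
Let $r_1<\cdots<r_m$ be the distinct lengths. Set $a_i=f(r_i)-f(r_{i+1})$ for $i<m$, and $a_m=f(r_m)$. Then $a_i\ge0$, and $f(\delta(e))=\sum_{i\,:\,e\in E_{r_i}}a_i$. Multiplying \eqref{eq:all} for $r=r_i$ by $a_i$, and summing over $i$, completes the proof.
\end{proof}

For any one kernel, the algorithm of \cite{SS11} then reduces the number of edges to $O(\eps^{-2}n\log n)$.

\begin{corollary}\label{cor:geom}
The following can be computed with high probability.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For $n$ points in the plane, multipliers that give an $\eps$-sparsifier for every non-increasing kernel of the Euclidean distance, in $\Ot(n/\eps^2)$ time.
\item The same for points in $\RR^d$, for fixed $d\ge3$ and any fixed $\gamma>0$, in $O\bigl(n^{2-2/(\lceil d/2\rceil+1)+\gamma}/\eps^2\bigr)$ time.
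\item An $\eps$-sparsifier of the intersection graph of $n$ disks of arbitrary radii, in $\Ot(n/\eps^2)$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), point location in the Voronoi diagram has cost $T=O(\log n)$. For (iii), let $\delta(uv)$ be the distance between the centers of $u$ and $v$, minus both radii. The intersection graph is $E_0$, and the additively weighted Voronoi diagram \cite{For87} has cost $T=O(\log n)$.

For (ii), let $k=\lceil d/2\rceil$. For $m$ points and $m\le\sigma\le m^k$, Agarwal and Matou\v{s}ek \cite{AM93} give a nearest-neighbor structure with preprocessing time $O(\sigma^{1+\gamma'})$ and query time $\Ot(m/\sigma^{1/k})$, for any fixed $\gamma'>0$. Choosing $\sigma=\min(m^k,\,m\,n^{(k-1)/(k+1)})$ gives $T=O(n^{(k-1)/(k+1)+2\gamma'})$.
\end{proof}

By \eqref{eq:all}, the pairs with $x_e>0$ preserve the connected components of every $E_r$, and so they contain a minimum spanning tree. The problem in (ii) is therefore at least as hard as computing a Euclidean minimum spanning tree. Its exponent is the classical one for that problem \cite{AESW91}.

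\section{Conclusions}

Up to polylogarithmic factors, sparsifying a kernel graph costs no more than one density query, or one nearest-neighbor query, per point. Several questions remain. The optimal exponent of $1/\tau$ for batched Gaussian KDE is unknown, and any improvement carries over to sparsification. Is the equivalence of Corollary~\ref{cor:equiv} also true for complete kernel graphs? Our bound on the number of nonzero multipliers in Theorem~\ref{theo:nn} is $O(\eps^{-2}n\log^{11}n)$, and it should be possible to lower this power considerably. Finally, can these multipliers be maintained efficiently as points are inserted and deleted?

\appendix

\section{The matrix Chernoff inequality}

We use Tropp's inequality \cite[Theorem 1.1]{Tro12} in the form below. It is obtained by restricting to the range of $M$ and conjugating by $M^{-1/2}$.

\begin{theorem}\label{theo:chernoff}
Let $M$ be a positive semidefinite $n\times n$ matrix, and let $a>0$. Let $X$ be a sum of finitely many independent random symmetric matrices $X_i$, with $0\preceq X_i\preceq aM$.
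\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $\Ex[X]\preceq M$ and $\lambda\ge6$, then $X\preceq\lambda M$ with probability at least $1-n2^{-\lambda/a}$.
\item If $\Ex[X]=M$ and $\eps\in(0,1)$, then $X\in(1\pm\eps)M$ with probability at least $1-2n\exp(-\eps^2/(3a))$.
\end{enumerate}
\end{theorem}

\end{document}
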